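# A direct proof that First-Last voter control is equivalent to Exact Bipartite Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitzsimmons and Hemaspaandra proved that control by replacing voters under the First-Last rule is equivalent to Exact Perfect Bipartite Matching under polynomial-time disjunctive truth-table reductions. Their proof is a cycle of eight reductions through four auxiliary problems. We give one elementary construction in each direction, with no auxiliary problem. A short exchange argument then strengthens the result to logspace many-one equivalence. Our matching construction also gives their upper bounds for 2-Approval, and we reprove their 2-Approval lower bound directly.

## 1. Introduction

### The problems

A control instance consists of a set $C$ of $m\ge2$ candidates, a preferred candidate $p$, disjoint sets $V$ and $W$ of registered and unregistered voters, and an integer $k\ge0$. Each voter ranks all candidates. We consider two voting rules.

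- **First-Last:** a voter gives $+1$ to her first candidate, $-1$ to her last, and $0$ to the rest.
- **2-Approval:** a voter gives $+1$ to each of her first two candidates and $0$ to the rest.

Put $U=V\cup W$. For an *electorate* $S\subseteq U$, let $\sigma_S(c)$ be the total score of $c$. We say that $p$ *wins* in $S$ if $\sigma_S(p)\ge\sigma_S(c)$ for all $c$. Each control problem asks whether $p$ wins in some *legal* electorate. With $V'\subseteq V$ and $W'\subseteq W$, the legal electorates are:

- **CCAV!** (add exactly $k$): $V\cup W'$ with $|W'|=k$.
- **CCRV!** (replace exactly $k$): $(V\setminus V')\cup W'$ with $|V'|=|W'|=k$.
- **CCRV** (replace at most $k$): $(V\setminus V')\cup W'$ with $|V'|=|W'|\le k$.

**Exact Matching (EM)** asks, given a graph, a set $R$ of red edges and an integer $\ell\ge 0$, whether some perfect matching has exactly $\ell$ red edges. **Exact Perfect Bipartite Matching (EBM)** is its restriction to bipartite graphs, given with their bipartition.

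A *disjunctive truth-table (dtt) reduction* outputs a list of instances such that the input is a yes-instance if and only if some instance on the list is.

### Previous results

Papadimitriou and Yannakakis [6] introduced EM. Mulmuley, Vazirani and Vazirani [5] proved that it is in $\mathrm{RNC}\subseteq\mathrm{RP}$.

The main theorem of Fitzsimmons and Hemaspaandra [3] is that First-Last CCRV, CCRV! and CCAV! are polynomial-time dtt equivalent to EBM. For CCRV, their proof consists of two chains:

1. EBM → Exact Cycle Sum → its edge-disjoint variant → CCAV! → CCRV.
2. CCRV → CCRV! → exact red-blue bipartite $b$-matching → exact red-blue bipartite matching → EBM.

The first step of chain 1 is quoted from [6]. It computes a perfect matching and is a dtt reduction, so that chain is not shown to be logspace or many-one. Both chains use a case analysis that removes from consideration the voters ranking $p$ first or last. I know of no simpler proof in the literature.

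The July 2022 version of [3] also shows that, for 2-Approval, CCRV! is logspace many-one equivalent to EM, while CCAV! and CCRV are in P. The paper [4] gives a streamlined proof for CCRV through weighted perfect $b$-matching.

A 2026 preprint of Du [1] claims that EBM is in P, by a long structural argument. I have not verified it and do not use it. Together with the reduction to EBM, it would put the three First-Last problems in P. It would not by itself give a logspace equivalence.

### What is new

**Theorem 1.** *First-Last CCRV, CCRV! and CCAV! are each logspace many-one equivalent to EBM. In particular, by [5], they are in $\mathrm{RNC}\subseteq\mathrm{RP}$.*

Sections 2 and 3 prove the full equivalence theorem of [3], already with logspace reductions, and invoke no outside result. There are two simplifications.

- The registered voters can impose the degree constraints of a perfect matching directly. Cycle sums and an initial matching are therefore unnecessary.
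- A matching can cancel a candidate's positive points against its negative points. This treats all voters alike, so neither $b$-matchings nor the case analysis is needed.

Section 4 is needed only for the strengthening from dtt to many-one. Section 5 treats 2-Approval.

Some ingredients are borrowed. Viewing votes as arcs, fixing the final score of $p$, absorbing slack by padding, and forcing replacements with extra voters all appear in [3]. Simulating a weight by an alternating path is taken from [6], as in [3]. Representing a voter by two adjacent vertices is in the spirit of Tutte's factor gadget [7].

## 2. From matching to control

Write $a\to b$ for a vote with $a$ last, $b$ first, and the other candidates in a fixed order. This vote moves one point from $a$ to $b$. In particular, First-Last scores always sum to zero.

Let $(G,R,\ell)$ be an EBM instance. We may assume that the sides of $G$ are $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_n\}$, and that $\ell\le n$. Otherwise the answer is no.

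The candidates are the vertices of $G$, the red edges, and three more candidates $p,x,y$. Set $k=n+\ell$ and create these voters:

- for each $i$, a registered voter $b_i\to a_i$;
- for each nonred edge $ab$, with $a\in A$ and $b\in B$, an unregistered voter $a\to b$;
- for each red edge $e=ab$, with $a\in A$ and $b\in B$, two unregistered voters $a\to e$ and $e\to b$.

The score of $p$ is always $0$, and the scores sum to $0$. Hence **$p$ wins if and only if every score is $0$.**

**Adding voters.** Suppose we add $W'$. A red edge has score $0$ exactly when both or neither of its voters are added. So we need only consider sets $W'$ consisting of all the voters of some edge set $M$. For such a set, each $a\in A$ scores $1-\deg_M(a)$ and each $b\in B$ scores $\deg_M(b)-1$. Thus $p$ wins exactly when $M$ is a perfect matching, and in that case
$$|W'|=n+|M\cap R|.$$
This equals $k$ exactly when $M$ has $\ell$ red edges. So EBM reduces to CCAV!.

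**Replacing voters.** Register $k$ further voters $x\to y$. For $y$ to score $0$, all $k$ must be removed. This uses the whole budget, so nobody else is removed and exactly $k$ voters are added. For both CCRV and CCRV!, the legal electorates in which $p$ wins are therefore the same as in the CCAV! instance above.

All three reductions are many-one, and they need only a constant number of counters, so they run in logspace. ∎

## 3. From control to matching

Take an instance of any of the three problems. We may assume $k\le|W|$, and for replacement also $k\le|V|$. A larger $k$ gives a no-instance of the exact problems and can be lowered in CCRV.

### Winning is a perfect matching

For an integer $s\ge0$, the intended score of $p$, define a graph $H_s$. Its vertices are *tokens*, each owned by a candidate, and *jokers*.

- Each voter in $U$ contributes a *plus token*, owned by her first candidate, and a *minus token*, owned by her last. These two tokens are joined by an edge, her *link*.
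- Each candidate owns $s$ further minus tokens.
- Each plus token is adjacent to every minus token with the same owner.
- There are $ms$ jokers. Each is adjacent to every minus token not owned by $p$.

The graph is bipartite, with the minus tokens forming one side. Using a voter's link will mean leaving her out of the electorate.

**Lemma 2.** *Let $S\subseteq U$. Then $H_s$ has a perfect matching whose links are exactly those of $U\setminus S$ if and only if*
$$\sigma_S(p)=s\quad\text{and}\quad\sigma_S(c)\le s\ \text{ for all }c\in C.\tag{1}$$

*Proof.* Delete all links, and delete the tokens of the voters in $U\setminus S$. The question is whether the remaining graph has a perfect matching. In that graph, each candidate $c$ owns exactly $s-\sigma_S(c)$ more minus tokens than plus tokens.

Suppose there is a perfect matching. The plus tokens of $c$ can be matched only to minus tokens of $c$, so $s-\sigma_S(c)\ge0$. The minus tokens of $p$ can be matched only to plus tokens of $p$, so equality holds for $p$.

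Conversely, assume (1). Match the plus tokens to distinct minus tokens with the same owner. This leaves $\sum_c(s-\sigma_S(c))=ms$ minus tokens, none owned by $p$. Match them to the jokers. ∎

### Legality is a count of red edges

Let $N=|V|+1$. Give each voter $v$ the weight $w(v)=N+1$ if $v\in V$, and $w(v)=N$ if $v\in W$. The set $D=U\setminus S$ of omitted voters has total weight
$$w(D)=N|D|+|D\cap V|.$$
Since $|D\cap V|<N$, this number determines both $|D|$ and $|D\cap V|$.

Adding exactly $k$ voters means $|D|=|W|-k$ and $|D\cap V|=0$. Replacing exactly $j$ voters means $|D|=|W|$ and $|D\cap V|=j$. So $S$ is legal if and only if $w(D)\in T$, where
$$
T=\begin{cases}
\{N(|W|-k)\}&\text{for CCAV!},\\
\{N|W|+k\}&\text{for CCRV!},\\
\{N|W|+j:0\le j\le k\}&\text{for CCRV}.
\end{cases}
$$

Form $H'_s$ by replacing the link of each voter $v$ with a path of $2w(v)-1$ edges, alternately red and nonred, beginning and ending with red. No other edge is red. The paths have odd length, so $H'_s$ is bipartite.

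A perfect matching must cover the interior vertices of each path. On that path it therefore uses either exactly the $w(v)$ red edges, which cover both ends, or exactly the nonred edges, which cover neither end. So perfect matchings of $H'_s$ correspond to those of $H_s$, and one that uses the links of $D$ has $w(D)$ red edges.

A winner's score lies in $\{0,\dots,|U|\}$, because scores sum to zero. Lemma 2 now gives:

> Control is possible if and only if, for some $s\in\{0,\dots,|U|\}$ and some $t\in T$, the graph $H'_s$ has a perfect matching with exactly $t$ red edges.

Each vertex of $H'_s$ is named by a constant number of polynomially bounded indices. Adjacency and colour can be read from these indices and the votes. So this is a logspace dtt reduction to EBM. ∎

Together with Section 2, this completes the proof of the main theorem of [3].

## 4. One query suffices

In each of the three problems, an electorate is legal exactly when it has a prescribed size $h$ and its number of voters from $W$ lies in a prescribed interval. Here $h=|V|+k$ for adding and $h=|V|$ for replacing.

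Let $s^*$ be the largest score of $p$ in any legal electorate, whether or not $p$ wins there. To compute it, try each permitted number of voters from $W$, and take from each of $V$ and $W$ the required number of voters, choosing those who give $p$ the most points. This needs only the numbers of voters in $V$ and in $W$ giving $p$ each of $1,0,-1$, so it takes logarithmic space.

**Lemma 3.** *If $p$ wins in some legal electorate, then $p$ wins with score $s^*$ in some legal electorate.*

*Proof.* Among legal electorates in which $p$ wins, choose $S$ with $\sigma_S(p)$ largest. Suppose $\sigma_S(p)<\sigma_{S^*}(p)$ for some legal $S^*$.

Pair the voters of $S\setminus S^*$ with those of $S^*\setminus S$, forming as many pairs as possible within $V$ and within $W$. In the remaining pairs, the members from $S$ all lie in $V$ or all lie in $W$. Exchanging any one pair in $S$ therefore leaves the number of voters from $W$ between $|S\cap W|$ and $|S^*\cap W|$, so the result is legal.

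For some pair $u\in S$, $v\in S^*$, voter $v$ gives $p$ more points than $u$ does. Exchange this pair. Then $p$ gains at least one point. A rival could gain two points only by being last for $u$ and first for $v$. But then $u$ would give $p$ at least $0$ and $v$ would give $p$ at most $0$, contrary to the choice of the pair. So $p$ still wins, with a larger score, contradicting the choice of $S$. ∎

*Proof of Theorem 1.* Section 2 gives the reductions from EBM. For the other direction, output a fixed no-instance if $s^*<0$. Otherwise, by Lemma 3, we need only the graph $H'_{s^*}$.

For CCAV! and CCRV!, the set $T$ has one element, which is our target. For CCRV, add $k$ disjoint 4-cycles with one red edge each, and use the target $N|W|+k$. These cycles can contribute any number of red edges from $0$ to $k$. So the target is attainable exactly when $H'_{s^*}$ attains some $t\in T$. ∎

## 5. The results for 2-Approval

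**Theorem 4** (Fitzsimmons and Hemaspaandra [3]). *For 2-Approval, CCAV! and CCRV are in P, and CCRV! is logspace many-one equivalent to EM. All three problems are in RNC.*

We use Edmonds' theorem [2]: in polynomial time, one can find a minimum-cost perfect matching in a graph or determine that there is no perfect matching.

*Proof.* Make two changes to $H_s$.

- Both tokens of a voter are now plus tokens, owned by her two approved candidates.
- There are $ms-2h$ jokers, where $h$ is the size of a legal electorate. If this number is negative, then $p$ cannot win with score $s$, and we discard $s$.

The graph need no longer be bipartite. In the proof of Lemma 2, the number of minus tokens left for the jokers becomes $ms-2|S|$. So the lemma holds with (1) replaced by "(1) and $|S|=h$".

**CCAV! is in P.** Delete the links of the registered voters, which forces $S\supseteq V$. Control is possible exactly when, for some $s\le|U|$, the resulting graph has a perfect matching.

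**CCRV is in P.** Give cost $1$ to the links of registered voters and cost $0$ to all other edges. Every perfect matching has $|S|=|V|$, and its cost is the number $|V\setminus S|$ of replaced voters. Control is possible exactly when some $H_s$ with $s\le |U|$ has a perfect matching of cost at most $k$.

**Reduction to EM.** The weights and paths of Section 3 apply unchanged. So does Section 4, since no rival can now gain two points in one exchange. If $s^*$ is discarded, we output a no-instance. Hence all three problems logspace many-one reduce to EM, and are in RNC by [5].

**Reduction from EM to CCRV!.** We may assume that $G$ has $2n$ vertices, $r$ red edges and target $\ell\le\min(n,r)$, since otherwise the answer is no. The candidates are the vertices of $G$, three candidates $p,q,q'$, and $x_i,y_i$ for $1\le i\le r$. Identify each vote with the pair it approves.

- The registered votes are $\{p,q\}$, the red edges, and $n$ copies of $\{q,q'\}$.
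- The unregistered votes are the nonred edges and the $r$ pairs $\{x_i,y_i\}$.

Set $k=n+r-\ell$. An electorate is then legal exactly when it has $1+n+r$ voters, of whom $1+\ell$ are registered.

Given a perfect matching with $\ell$ red edges, take its edges, $\{p,q\}$, and all the pairs $\{x_i,y_i\}$. This electorate is legal, $p$ scores $1$, and nobody scores more.

Conversely, suppose $p$ wins in a legal $S$. Since $S$ is nonempty, $p$ has positive score. So $S$ contains $\{p,q\}$ and all scores are at most $1$. In particular, $S$ contains no copy of $\{q,q'\}$. Its other $n+r$ votes are disjoint pairs among the $2n+2r$ candidates other than $p,q,q'$, so they cover those candidates. The edges of $G$ among these votes form a perfect matching. Exactly $\ell$ of them are registered, that is, red. ∎
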